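\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Inertial Domain Walls, Surface Tension and Growth Laws\\
in Strongly Pumped Vectorial Kerr Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with error bounds, the law of motion of polarization domain walls
in a self-defocusing Kerr resonator at large pump amplitude $E_0$. Walls of
arbitrary smooth shape have a mass and a surface tension, and they obey a
damped hyperbolic curvature flow. The known curvature law, with growth
exponent $1/2$, is recovered for domains much larger than a crossover length
proportional to $E_0^{1/3}$. Much smaller domains evolve with exponent $1$.
We also prove that the coefficient of the curvature law grows as $E_0^{2/3}$
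and that the flat wall has no modulational instability at large pump.
\end{abstract}

\maketitle

When two equivalent phases share a system, the late stages of ordering are
governed by the walls between them. In relaxational dynamics the normal
velocity of a wall is proportional to its curvature, $v_n=-\gamma\kappa$, and
this fixes the growth law $R\sim t^{1/2}$ \cite{AC}. The coefficient $\gamma$
is then a surface tension divided by a friction. In a driven system with no
free energy to minimize, neither the form of this law nor the sign of $\gamma$
can be taken for granted.

Gallego, San Miguel and Toral \cite{GST} studied this question numerically for
a vectorial Kerr resonator. They measured $\gamma(E_0)$ and found selfsimilar
$t^{1/2}$ growth at high pump, with localized structures and labyrinths at
lower pump. They also argued that surface tension is not an appropriate notion
for this system. Gomila {\it et al.} \cite{Gomila} later obtained $\gamma$ from
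a formal solvability condition, evaluated numerically. They added higher
curvature terms, which give stable droplets and a $t^{1/4}$ law near
$\gamma=0$. For parametric Schr\"odinger equations, Promislow and Ramadan
\cite{PR} proved spectral stability of the one-dimensional front and derived a
law of the same type by formal matched asymptotics. All these laws are of first
order in time, and they come without error bounds. Temporal polarization walls
have meanwhile been observed in a fiber resonator \cite{Garbin}.

Laws of second order are known for nonlinear wave equations, where inertia is
present in the field equation itself. Undamped walls then sweep out Lorentzian
minimal surfaces \cite{wave}. Damped versions have been derived formally
\cite{Rotstein} and, for strong damping and radial symmetry, rigorously
\cite{FLM}. Closer to optics, Gavrilov \cite{Gavrilov} has computed numerically
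the mass of flat walls in a weakly damped polariton model.

In this letter we prove that polarization walls in a strongly pumped Kerr
resonator obey a law of second order, eq.~(\ref{law}) below. No symmetry of the
wall is assumed, and the result holds for an open set of initial fields. The
curvature law of \cite{GST} is its limit for large domains, and small domains
follow a different, ballistic regime. The proof adapts the modulated energy
method for solitons \cite{modul} to an extended wall. The wall displacement is
restricted to finitely many modes, a device used for gradient flows in
\cite{CP}.

The model for the two circularly polarized field components is \cite{Geddes,GST}
\begin{equation}\label{model}
\partial_tE_\pm=-(1-i\theta)E_\pm+i\nabla_x^2E_\pm+E_0
-\tfrac{i}{4}\left(|E_\pm|^2+\beta|E_\mp|^2\right)E_\pm ,\qquad x\in\mathbb R^2 .
\end{equation}
We fix any real $\theta$ and any $\beta>3$. This includes the values
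$\theta=1$, $\beta=7$ of \cite{GST}. Set
\[
\ep=(2/E_0)^{2/3},\qquad y=\ep^{1/2}x,\qquad E_\pm=-2i\ep^{-1/2}u_\pm(y,t).
\]
We regard $u=(u_+,u_-)$ as a vector of $\mathbb R^4$ and write $J$ for
multiplication by $i$, so that $J^T=J^{-1}=-J$. Then (\ref{model}) becomes
\begin{gather}
\ep J(u_t+u)=-\ep^2\Delta u+W'(u)-\ep\theta u,\label{scaled}\\
W=\tfrac14\left(|u_+|^4+|u_-|^4\right)+\tfrac\beta2|u_+|^2|u_-|^2
-\operatorname{Re}(u_++u_-),\nonumber
\end{gather}
where $W'$ is the gradient of $W$ and $W''$ will denote its Hessian. In the
variable $y$ a wall has width of order $\ep$.

The real critical points $(p,q)$ of $W$ with $p,q>0$ solve
$p^3+\beta pq^2=q^3+\beta p^2q=1$. Hence $p=q$ or $p^2+q^2=(\beta-1)pq$. At
the symmetric point $W''$ has the eigenvalue $(3-\beta)p^2<0$. The other two
points are $A_+=(a,b)$ and $A_-=(b,a)$, with $a>b$ and
\begin{equation}\label{ab}
(a+b)^2=(\beta+1)ab,\qquad (\beta-1)ab(a+b)=1 .
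\end{equation}
On imaginary perturbations $W''(A_\pm)$ has eigenvalues $1/a$ and $1/b$. On
real ones it has trace $(\beta+3)(\beta-1)ab$ and determinant
$3(\beta-3)(\beta^2-1)a^2b^2$. It is therefore positive definite, and the
implicit function theorem gives homogeneous steady states
$A_\pm^\ep=A_\pm+O(\ep)$ of (\ref{scaled}). These are the two phases.

To leading order, a flat wall moving with velocity $V$ has a profile $U_V(z)$
that solves
\begin{equation}\label{wall}
-U''+VJU'+W'(U)=0,\qquad U(\pm\infty)=A_\pm .
\end{equation}
The linearization $H_V=-\partial_z^2+VJ\partial_z+W''(U_V)$ is self-adjoint for
$(f,g)=\int f\cdot g\,dz$, and $H_VU_V'=0$. To construct $U_0$ we use the
following theorem \cite{Volpert}. Let a vector field $f$ have a Jacobian with
positive off-diagonal entries on an order interval. Suppose that the two end
points are linearly stable zeros, and that the other zeros are finite in number
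and linearly unstable. Then $\psi''+c\psi'+f(\psi)=0$ has a monotone front
joining the end points, with $c$ unique and the front unique up to translation.
These hypotheses hold for $\psi=(p,-q)$ and $f=(-W_p,W_q)$ on $b\le p,q\le a$.
Multiplication by $\psi'$ gives $c=0$, because $W(A_+)=W(A_-)$. We obtain a real
wall $U_0=(p,q)$ with $p'>0>q'$ by the strong maximum principle. By uniqueness
it can be centered so that $q(z)=p(-z)$.

The operator $H_0$ splits into blocks $H_R$ and $H_I$, acting on real and
imaginary perturbations. As for undriven walls \cite{ABCP}, integration by
parts gives, for $f=(p'g_1,q'g_2)$,
\[
(H_Rf,f)=\int\left[p'^2g_1'^2+q'^2g_2'^2+2\beta pq|p'q'|(g_1-g_2)^2\right]dz .
\]
Thus $H_R\ge0$, with kernel spanned by $U_0'$. The block $H_I$ is diagonal, and
(\ref{wall}) states that it maps $(p,q)$ to $(1,1)$. Its first entry therefore
has the quadratic form $\int[p^2((f/p)')^2+f^2/p]\,dz$, and similarly for the
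second, so $H_I\ge1/a$. The essential spectrum is positive because
$W''(A_\pm)>0$. Hence, at $V=0$,
\begin{equation}\label{gap}
H_V\ge0,\quad\text{and $0$ is a simple isolated eigenvalue.}
\end{equation}
For small $V$, add an unknown multiple of $U_0'$ to (\ref{wall}) and solve with
$U-U_0\perp U_0'$ by the implicit function theorem in $H^2$. Multiplication by
$U'$ shows that the multiple vanishes. Property (\ref{gap}) persists because
$H_VU_V'=0$. We let $(-V_*,V_*)$, with $V_*>0$, be the largest interval on which
this branch continues smoothly with (\ref{gap}) and
$U_{-V}=\overline{U_V}$. On this interval the essential spectrum is positive,
so the Hermitian symbols satisfy
\begin{equation}\label{symbol}
k^2+ikVJ+W''(A_\pm)>0\qquad(k\in\mathbb R).
\end{equation}
In particular the end states are hyperbolic. Thus $U_V-A_\pm$ and its
derivatives decay exponentially, and the inverse of $H_V$ on $(U_V')^\perp$
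preserves exponential decay at a small rate.

The energy and momentum per unit length of wall are
\[
\sigma(V)=(U_V',U_V'),\qquad P(V)=\tfrac12(JU_V,U_V') .
\]
They are even and odd in $V$, respectively. From $H_V\partial_VU=-JU'$ and the
first integral $|U'|^2/2=W(U)-W(A_\pm)$ we get
\begin{equation}\label{mass}
P'=-(JU',\partial_VU)=(H_V\partial_VU,\partial_VU)>0,\qquad \sigma'=VP' .
\end{equation}
The surface tension is $\sigma_0=\sigma(0)$ and the mass is
$m=P'(0)=(U_0',H_I^{-1}U_0')$. We write $c_0^2=\sigma_0/m$.

We can now state the results. Let $\Gamma(s,t)$ consist of finitely many
disjoint embedded closed curves that separate the two phases, each parametrized
by $s\in\mathbb R/2\pi\mathbb Z$. Let the unit normal $n$ point into the phase
$A_+$, and write $\Gamma_t=Vn$, $\ell=|\Gamma_s|$ and $n_s=\kappa\Gamma_s$. The
law of motion is
\begin{equation}\label{law}
\partial_tP(V)+2P(V)+\sigma(V)\,\kappa=0 .
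\end{equation}
Its first two terms express the familiar decay of momentum in damped and driven
Schr\"odinger equations \cite{ZB}.

To compare (\ref{law}) with the field, use coordinates $y=\Gamma+rn$ on a thin
tube $|r|<3r_0$. Fix a smooth step $\Theta(z)=1-\Theta(-z)$, equal to $1$ for
$z\ge1$. Fix also a cutoff $\zeta$, equal to $1$ near $0$ and supported in
$(-r_0,r_0)$. Put $S^\ep=\Theta A_+^\ep+(1-\Theta)A_-^\ep$ and
\begin{equation}\label{profile}
\cU(z,s,t)=S^\ep(z)+\zeta(\ep z)\left[U_{V(s,t)}(z)-S^0(z)\right].
\end{equation}
The wall displaced by a small $\alpha(s,t)$ is the field $u_\alpha$ given by
$\cU$ at $z=(r-\alpha)/\ep$ in the tube, and by $A_\pm^\ep$ outside it. We use
the $H^1$ norm with lengths measured in wall widths,
\[
\langle f,g\rangle=\ep^{-2}\!\int f\cdot g\,dy,\qquad \|f\|^2=\langle f,f\rangle,
\qquad \|f\|_*^2=\|f\|^2+\|\ep\nabla f\|^2 .
\]

{\it (A) Let $\Gamma$ be a smooth solution of (\ref{law}) on $[0,T]$ with
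$|V|<V_*$. There are positive constants $C,\ep_0,\eta_0$ with the following
property. Suppose that $\ep<\ep_0$ and that, at $t=0$, the difference
$u-u_{\alpha=0}$ belongs to $H^2$ and has $\|\cdot\|_*$ norm $\eta\le\eta_0$.
Then the solution of (\ref{scaled}) exists on $[0,T]$, and there is a
displacement $\alpha$ such that
\begin{equation}\label{main}
\|u-u_\alpha\|_*+\ep^{-1/2}\sup_s|\alpha|\le C(\eta+\ep^{1/2}),\qquad 0\le t\le T .
\end{equation}}

For $\eta=O(\ep^{1/2})$ the wall thus stays within a bounded number of widths
of $\Gamma$ while it travels a distance of order $1/\ep$ widths.

{\it (B) Equation (\ref{law}) has a smooth local solution for any smooth
initial curves and velocity with $|V|<V_*$. Let $\Gamma^L$ start at rest from a
fixed shape $\Gamma^0$ dilated by a factor $L$. If the solution $\Gamma^*$ of
$V=-\frac12c_0^2\kappa$ starting from $\Gamma^0$ is smooth and embedded on
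$[0,T]$, then
\begin{equation}\label{large}
L^{-1}\Gamma^L(s,L^2\tau)=\Gamma^*(s,\tau)+O(L^{-1}),\qquad
0\le\tau\le T,\quad L\to\infty .
\end{equation}
If $\Gamma^\circ$ starts at rest from $\Gamma^0$ and solves (\ref{law}) without
the term $2P$, then for some $T_0>0$
\begin{equation}\label{small}
L^{-1}\Gamma^L(s,L\tau)=\Gamma^\circ(s,\tau)+O(L),\qquad
0\le\tau\le T_0,\quad L\to0 .
\end{equation}
In both cases $\Gamma^L$ satisfies the hypotheses of (A) on the stated
interval.}

Lengths therefore scale as $t^{1/2}$ for large domains and as $t$ for small
ones. For example, a large droplet obeys $R^2=R_0^2-c_0^2t+O(R_0)$ as long as
it keeps a fixed fraction of its radius. The crossover lies at $|y|\sim1$, that
is, at $|x|\sim E_0^{1/3}$. This is of order $E_0^{2/3}$ wall widths, so the
first order law already fails for walls that are very gently curved.

{\it (C) For large $E_0$, eq.~(\ref{model}) has a stationary flat wall. Its
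spectrum for perturbations $e^{\lambda t+ikx_2}$ along the wall lies in
$\operatorname{Re}\lambda<0$ for every $k\neq0$. For small $\ep k^2$ the
displacement modes satisfy
\begin{equation}\label{disp}
(\lambda+1)^2=1-2\gamma k^2\left[1+O(\ep k^2)\right],\qquad
\gamma=\frac{c_0^2}{2}\left(\frac{E_0}{2}\right)^{2/3}+O(1),
\end{equation}
and all other spectrum lies on $\operatorname{Re}\lambda=-1$. Moreover
\begin{equation}\label{bounds}
\frac1a\le c_0^2\le\frac{\beta+1}{2(a+b)} .
\end{equation}}

Long waves relax with $\lambda\simeq-\gamma k^2$, so $\gamma$ is the
coefficient of the curvature law. Its leading term agrees with (\ref{large}) in
the original units. Shorter waves propagate as damped capillary waves. The two
bounds in (\ref{bounds}) coincide as $\beta\to3$, and for $\beta=7$ they give
$0.53<c_0^2/2<1.82$.

We first prove (A), beginning with a correction to the profile. Below, $c>0$
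and the constants in $O(\cdot)$ and $\lesssim$ are independent of $\ep$ and
$\eta$. Let $S^1=\partial_\ep S^\ep|_{\ep=0}$ and consider
\begin{equation}\label{corr}
H_V\hat U=\kappa U_V'+(\theta+J)U_V+V_tJ\partial_VU_V-H_VS^1 .
\end{equation}
The right side decays exponentially, because
$W'(A_\pm^\ep)=\ep(\theta+J)A_\pm^\ep$. By (\ref{mass}) and $|A_+|=|A_-|$, its
product with $U_V'$ is $\kappa\sigma+2P+V_tP'$, which vanishes by (\ref{law}).
So (\ref{corr}) has a smooth, exponentially decaying solution $\hat U(z,s,t)$.
From now on we add $\ep\hat U$ inside the bracket in (\ref{profile}). This
changes $u_\alpha$ by $O(\ep^{1/2})$ in $\|\cdot\|_*$ when $|\alpha_s|\le1$, so
it does not affect (\ref{main}). With $\Phi=\cU_z$ we then have
\begin{equation}\label{rho}
\rho:=-\Phi_z+VJ\Phi+W'(\cU)-\ep\left[\kappa\Phi+(\theta+J)\cU+J\cU_t\right]
=O(\ep^2e^{-c|z|}),
\end{equation}
and the same bound holds for $\rho_t$. Indeed, the orders $1$ and $\ep$ cancel
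by (\ref{wall}) and (\ref{corr}). The remainder decays because $S^\ep$ alone
gives zero for $|z|\ge1$. The cutoff contributes only exponentially small
terms.

To define the displacement, let $\cT$ be the space of real trigonometric
polynomials of degree at most $1/\ep$ on each curve, and put
$[h]^2=\ep^{-1}\int h^2ds$. For $h\in\cT$ and $|\alpha_s|\le1$,
\begin{equation}\label{bern}
[\ep h_s]\le[h],\qquad \sup|h|\lesssim[h],\qquad
[h]\lesssim\|h\Phi\|\le\|h\Phi\|_*\lesssim[h].
\end{equation}
We decompose the field as
\begin{equation}\label{orth}
u=u_\alpha+w,\qquad \alpha\in\cT,\qquad \langle w,h\Phi\rangle=0
\quad\text{for all }h\in\cT,
\end{equation}
and measure the error by
\[
N^2=\|w\|_*^2+[\alpha]^2+[\alpha_s]^2+\ep .
\]
The derivative of $\langle u-u_\alpha,h\Phi\rangle$ with respect to $\alpha$ in
the direction $\ep h$ is $\|h\Phi\|^2-\langle w,h^2\Phi_z\rangle$. By
(\ref{bern}) it is at least $c[h]^2$ when $\|w\|$ is small. Also
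$\|u_{\ep h}-u_0\|_*\lesssim[h]$. At $t=0$ it follows that
$\langle u-u_{\ep h},h\Phi\rangle>0$ on a sphere $[h]=C'(\eta+\ep^{1/2})$, for a
suitable $C'$. Brouwer's theorem then gives (\ref{orth}) with $\alpha=\ep h$ and
$h$ inside this sphere, so that $N(0)\lesssim\eta+\ep^{1/2}$.

The implicit function theorem continues $\alpha$ as a $C^1$ function of $t$
while $N$ is small. The local $H^2$ solution also persists, since for a cubic
nonlinearity in the plane a bounded $H^1$ norm prevents blowup in $H^2$
\cite{BG}. It is therefore enough to prove $N(t)\lesssim N(0)$ for as long as
$N$ stays below a small constant. In that range
\begin{equation}\label{sob}
\sup|\alpha|\lesssim\ep^{1/2}N,\qquad \sup|\alpha_s|\lesssim N,\qquad
\ep^{-2}\!\int|w|^kdy\lesssim N^k\quad(k=3,4),
\end{equation}
by (\ref{bern}) and the Sobolev inequalities.

We write the equation for $w$ in a frame that moves with $\Gamma$. The
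coordinates $(r,s)$ have Jacobian $j=\ell(1+\kappa r)$ and velocity
$B=Vn+rn_t$. Thus $B\cdot\nabla=V\partial_r+\nu\partial_s$ with
$\nu,\nu_t=O(r)$. We cut $B$ off between $|r|=2r_0$ and $3r_0$, and take $r_0$
so small that $\sup|B|<V_*$. Define
\begin{gather*}
D=\partial_t+B\cdot\nabla,\qquad \omega=1+\tfrac12\operatorname{div}B,\\
M(u)=-\ep^2\Delta u+W'(u)-\ep(\theta+J)u+\ep JB\cdot\nabla u,\\
K=-\ep^2\Delta+W''(u_\alpha)-\ep\theta
+\ep J\left(B\cdot\nabla+\tfrac12\operatorname{div}B\right).
\end{gather*}
Equation (\ref{scaled}) reads $\ep JDu=M(u)$. The operator $K$ is symmetric,
and the linearization of $M$ at $u_\alpha$ is $K-\ep\omega J$. Since
$Du_\alpha=\cU_t-\ep^{-1}\alpha_t\Phi$, we obtain
\begin{equation}\label{weq}
\ep J\left(Dw+\omega w-\ep^{-1}\alpha_t\Phi\right)=G+F,
\end{equation}
where
\[
G=M(u_\alpha)-\ep J\cU_t,\qquad F=Kw+X,\qquad
X=W'(u_\alpha+w)-W'(u_\alpha)-W''(u_\alpha)w .
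\]
The Sobolev inequalities give $|\langle F,f\rangle|\lesssim N\|f\|_*$.

The function $G$ vanishes for $|r-\alpha|\ge r_0$. Elsewhere we use
$\Delta=\partial_r^2+(j_r/j)\partial_r+j^{-1}\partial_sj^{-1}\partial_s$ to find
\begin{align}
G&=\ep j^{-2}\alpha_{ss}\Phi-j^{-2}\alpha_s^2\Phi_z-\nu\alpha_sJ\Phi+G_1,\label{G}\\
G_1&=\rho+\ep(\kappa-j_r/j)\Phi+\ep\nu J\cU_s
-j^{-2}(\ep^2\cU_{ss}-2\ep\alpha_s\Phi_s)
+j_sj^{-3}(\ep^2\cU_s-\ep\alpha_s\Phi).\nonumber
\end{align}
Let $\partial_tG$ denote the derivative with $r$, $s$ and the function $\alpha$
held fixed. Since $r=\alpha+\ep z$, eq.~(\ref{rho}) gives
\begin{equation}\label{G1}
|G_1|+|\partial_tG_1|\lesssim\ep\,(\ep+|\alpha|+|\alpha_s|)\,e^{-c|z|}.
\end{equation}
Together with (\ref{bern}) and (\ref{sob}), this implies
$\|G\|+\|\partial_tG\|\lesssim N$. Now differentiate (\ref{orth}) in time at
fixed $h$ and insert (\ref{weq}):
\[
\langle\alpha_t\Phi,h\Phi\rangle-\langle w,h\alpha_t\Phi_z\rangle
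=\langle J(G+F),h\Phi\rangle+O(\ep N[h]).
\]
The choice $h=\alpha_t$ yields $[\alpha_t]\lesssim N$.

The central step is an energy identity. Because $J$ is antisymmetric,
(\ref{weq}) implies
\begin{equation}\label{zero}
\langle G+F,\;Dw+\omega w-\ep^{-1}\alpha_t\Phi\rangle=0 .
\end{equation}
We show that the terms of order $1/\ep$ in (\ref{zero}) form a time derivative.
Let
\[
Q=\tfrac12\langle Kw,w\rangle+\ep^{-2}\!\int\left[W(u_\alpha+w)-W(u_\alpha)
-W'(u_\alpha)\cdot w-\tfrac12W''(u_\alpha)w\cdot w\right]dy .
\]
The gradient of $Q$ in $w$ is $F$, and the derivative of its density in
$u_\alpha$ is $X$. Therefore
\[
dQ/dt=\langle F,Dw\rangle+\langle X,Du_\alpha\rangle+O(N^2),
\]
where the error collects the terms containing first derivatives of $B$. Both
$\langle X,\cU_t\rangle$ and $\langle F,\omega w\rangle$ are $O(N^2)$. The part
of (\ref{zero}) that contains $F$ is thus
\begin{equation}\label{part1}
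dQ/dt-\ep^{-1}\langle w,K(\alpha_t\Phi)\rangle+O(N^2).
\end{equation}
The definition of $G$ and the chain rule give
\[
DG=\partial_tG-\ep^{-1}K(\alpha_t\Phi)+\alpha_tJ(\omega\Phi+\Phi_t).
\]
The first and last terms on the right have norm $O(N)$. Hence
\begin{equation}\label{part2}
\langle G,Dw+\omega w\rangle=\frac{d}{dt}\langle G,w\rangle
+\ep^{-1}\langle w,K(\alpha_t\Phi)\rangle+O(N^2),
\end{equation}
and the singular terms of (\ref{part1}) and (\ref{part2}) cancel.

For the last part of (\ref{zero}), put $\mu(s,t,\alpha)=\int|\Phi|^2j^{-1}dz$.
This function is bounded below and has bounded derivatives. We have
$J\Phi\cdot\Phi=0$, and an integration by parts gives
$\int j^{-1}\Phi_z\cdot\Phi\,dz=O(\ep)$. By (\ref{G}) and (\ref{G1}),
\[
\int G\cdot\Phi\,j\,dz=\ep\mu\alpha_{ss}
+O\big(\ep(\ep+|\alpha|+|\alpha_s|)\big).
\]
Let $Z=-\Phi\otimes\nabla\alpha$, so that
$\|Z\|^2=\ep^{-1}\int\mu\alpha_s^2ds$. Integrating by parts in $s$, we get
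\[
-\ep^{-1}\langle G,\alpha_t\Phi\rangle
=-\ep^{-1}\!\int\mu\alpha_{ss}\alpha_t\,ds+O(N^2)
=\tfrac12\frac{d}{dt}\|Z\|^2+O(N^2).
\]
The three parts add up to
\begin{equation}\label{energy}
d\cE/dt=O(N^2),\qquad \cE=Q+\langle G,w\rangle+\tfrac12\|Z\|^2 .
\end{equation}

It remains to show that $\cE$ controls $w$ and $\alpha_s$. Recall that
$\ep^{1/2}\le N$. Equations (\ref{sob}), (\ref{G}) and (\ref{G1}) give
$\|G+\ep\operatorname{div}Z\|\lesssim N^2$, and therefore
\begin{equation}\label{square}
2\cE=\|\ep\nabla w+Z\|^2+\langle W''(u_\alpha)w,w\rangle
+\langle \ep JB\cdot\nabla w,w\rangle+O(N^3).
\end{equation}
Take smooth functions $\chi_1,\chi_2$ of $r/\ep^{1/2}$ with
$\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|r|\le\ep^{1/2}$ and $\chi_1=0$ for
$|r|\ge2\ep^{1/2}$. Put $w_i=\chi_iw$. We have
$\ep\nabla\chi_i=O(\ep^{1/2})$, and $\Phi$ is exponentially small where
$\chi_2\ne0$. Up to $O(N^3)$, the right side of (\ref{square}) is thus the sum
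of its values for $(w_1,Z)$ and for $(w_2,0)$.

On the support of $w_2$ we have $u_\alpha=A_\pm+O(\ep)$. By (\ref{symbol}) and
$\sup|B|<V_*$, the symbol $|k|^2+i(B\cdot k)J+W''(A_\pm)$ is at least
$c(1+|k|^2)$. Freezing $B$ with a partition of unity of scale $\ep^{1/2}$ shows
that $w_2$ contributes at least $c\|w_2\|_*^2$. On the support of $w_1$ we may
replace $j$, $B$ and $u_\alpha$ by $\ell$, $Vn$ and $U_V$, at a cost $O(N^3)$.
Separating normal from tangential derivatives, we obtain
\begin{equation}\label{lower}
2\cE\ge\ep^{-1}\!\int(H_Vw_1,w_1)\,\ell\,ds+c\,\Xi^2+c\|w_2\|_*^2-O(N^3),
\qquad \Xi=\|\ep\partial_sw_1-\alpha_s\Phi\|,
\end{equation}
where $\partial_s$ is taken at fixed $r$.

By (\ref{gap}), $\|f\|_{H^1(dz)}^2\lesssim(H_Vf,f)+(f,U_V')^2$. We must
therefore control the translation component $\xi(s)=\int w\cdot\Phi\,j\,dz$,
which satisfies $[\xi-\ell(w_1,U_V')]\lesssim N^2$. Condition (\ref{orth}) says
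that $\xi$ contains only frequencies above $1/\ep$. Consequently
$[\xi]\le[\ep\xi_s]$ and $\int\xi_s\alpha_s\,ds=0$. Put
$\hat\mu=\int|\Phi|^2j\,dz\ge c$. Differentiating $\xi$, and using
$\ep\partial_s(j\Phi)=O(Ne^{-c|z|})$, we find
\[
[\ep\xi_s-\hat\mu\alpha_s]\lesssim\Xi+N^2 .
\]
Pairing the function on the left with $\alpha_s$ gives
$[\alpha_s]\lesssim\Xi+N^2$. The same bound then follows for $[\ep\xi_s]$,
$[\xi]$ and $\|\ep\partial_sw_1\|$. With (\ref{lower}) this yields
$\|w\|_*^2+[\alpha_s]^2\lesssim\cE+O(N^3)$.

For small $N$, the quantity $\cE+[\alpha]^2+\ep$ is therefore comparable to
$N^2$. Its time derivative is $O(N^2)$, by (\ref{energy}) and the bound on
$\alpha_t$. Gronwall's inequality gives
$N(t)\lesssim N(0)\lesssim\eta+\ep^{1/2}$, so $N$ stays small up to time $T$ if
$\ep_0$ and $\eta_0$ are small. Together with (\ref{sob}), this proves (A).

We next turn to the two regimes of (B). Write $n=(\cos\vartheta,\sin\vartheta)$
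and orient $s$ so that $\vartheta_s=\kappa\ell$. Normal motion gives
$\ell\vartheta_t=-V_s$ and $\ell_t=V\vartheta_s$. By (\ref{mass}) and
(\ref{law}), the density $\Sigma=\ell\sigma(V)$ obeys $\Sigma_t=-2\ell VP\le0$.
In particular the wall energy $\int\Sigma\,ds$ never increases. Divide
$\Gamma$, $\ell$ and $\Sigma$ by $L$, and set $t=L^2\tau$ and $V=v/L$. Then
\begin{equation}\label{system}
L^{-2}f_1v_\tau+\vartheta_s+f_2v=0,\qquad f_3\vartheta_\tau+v_s=0,\qquad
\Sigma_\tau=-f_4v^2,
\end{equation}
where
\[
f_1=\frac{\Sigma P'}{\sigma^2},\qquad f_2=\frac{2\Sigma P}{V\sigma^2},\qquad
f_3=\frac{\Sigma}{\sigma},\qquad f_4=\frac{2\Sigma P}{V\sigma}.
\]
By parity, these are smooth positive functions of $\Sigma$ and
$V^2=L^{-2}v^2$. Conversely, a solution of (\ref{system}) satisfies
$\ell_\tau=v\vartheta_s$ with $\ell=\Sigma/\sigma$, so integration of
$\Gamma_\tau=vn$ recovers a solution of (\ref{law}). System (\ref{system}) is
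symmetric hyperbolic. It has a smooth local solution, which continues while its
$H^2$ norm stays bounded and its values stay in a compact subset of
$\{\Sigma>0,\ |V|<V_*\}$ \cite{Kato}.

Setting $L^{-2}=0$ in (\ref{system}) gives $v=-\frac12c_0^2\kappa$, which is the
flow $\Gamma^*$. Let tildes denote differences from that solution, and put
\[
Y=\|\tilde v\|_{H^2},\qquad
I^2=L^{-2}Y^2+\|\tilde\vartheta\|_{H^2}^2+\|\tilde\Sigma\|_{H^2}^2 .
\]
Initially $I=O(L^{-1})$. While $I$ is small we have
$\|V^2\|_{H^2}\lesssim L^{-2}+I^2$, and hence, with errors measured in $H^2$,
\begin{gather*}
L^{-2}\tilde v_\tau+f_1^{-1}\tilde\vartheta_s+(f_2/f_1)\tilde v=O(L^{-2}+I),\\
\tilde\vartheta_\tau+f_3^{-1}\tilde v_s=O(L^{-2}+I),\qquad
\tilde\Sigma_\tau=O(L^{-2}+I+Y+Y^2).
\end{gather*}
For $k=0,1,2$ apply $\partial_s^k$, multiply the three equations by
$f_1\partial_s^k\tilde v$, $f_3\partial_s^k\tilde\vartheta$ and
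$\partial_s^k\tilde\Sigma$, and integrate. The terms with $k+1$ derivatives
cancel. The commutators with $f_1^{-1}$ and $f_3^{-1}$ contribute $O(IY)$. The
commutator with $f_2/f_1$ vanishes for $k=0$ and is otherwise
$O(\|\tilde v\|_{H^{k-1}})$ in $L^2$. It is absorbed by the friction when the
three levels are summed with sufficiently fast decreasing weights. Finally,
(\ref{system}) gives $\sup|\partial_\tau f_i|\lesssim1+Y^2$. For a weighted
energy $\hat I^2$ comparable to $I^2$ we obtain
\[
d\hat I^2/d\tau+cY^2\lesssim(L^{-2}+I)(I+Y)+IY^2 .
\]
The inequalities of Young and Gronwall give $I^2+\int Y^2d\tau=O(L^{-2})$ on
$[0,T]$. For large $L$ the solution therefore exists up to $T$, with
$V=O(L^{-1})$. Integration of $\Gamma_\tau=vn$ gives (\ref{large}), and the
curves are embedded because they are $C^1$ close to $\Gamma^*$.

For small $L$ we set $t=L\tau$ instead and leave $V$ unscaled. The result is
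(\ref{system}) with $L=1$, except that $f_2$ and $f_4$ are multiplied by $L$.
The existence time and the $H^3$ bounds of this system are uniform for
$0\le L\le1$. The difference from the solution at $L=0$ solves a linear
symmetric hyperbolic system with zero data and a source $O(L)$. It is therefore
$O(L)$ in $H^1$. This gives (\ref{small}), and embeddedness for small $T_0$,
and completes the proof of (B).

We finally prove (C). The stationary wall solves $-U''+W'(U)=\ep(\theta+J)U$.
We seek $U-S^\ep\in H^2$, invariant under $z\to-z$ combined with exchange of the
components. The kernel $U_0'$ is odd under this symmetry, so the implicit
function theorem gives a solution $U^\ep$, smooth in $\ep$. With
$H^\ep=-\partial_z^2+W''(U^\ep)-\ep\theta$, the eigenvalue problem is
\begin{equation}\label{eig}
(H^\ep+\delta)f=\Lambda Jf,\qquad \delta=\ep k^2,\qquad \Lambda=\ep(\lambda+1).
\end{equation}
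By (\ref{gap}), $H^\ep$ has a simple eigenvalue $d=O(\ep)$ with a real unit
eigenvector $\varphi$, and $H^\ep\ge c$ on $\varphi^\perp$. Replacing
$H^\ep+\delta$ by a positive definite operator would make (\ref{eig}) invertible
for $\operatorname{Re}\Lambda\ne0$, and a change of rank one achieves this. All
spectrum with $\operatorname{Re}\Lambda\neq0$ therefore consists of eigenvalues.

For such an eigenvalue, $((H^\ep+\delta)f,\bar f)$ is real and $(Jf,\bar f)$ is
imaginary, so (\ref{eig}) forces both to vanish. We can then normalize
$f=\varphi+f_\perp$, with $\delta\le-d$ and $\|f_\perp\|_{L^2}^2\lesssim|d|$.
Pairing (\ref{eig}) with $J\varphi$ gives $\Lambda=O(\ep^{1/2})$. It thus
suffices to treat small $\Lambda$ and $\delta$. There we eliminate $f_\perp$ and
find
\begin{equation}\label{LS}
d+\delta+\Lambda^2\mathcal M=0,\qquad
\mathcal M=\big(J\varphi,(H^\ep+\delta-\Lambda J)_\perp^{-1}J\varphi\big),
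\end{equation}
where $\perp$ denotes compression to $\varphi^\perp$. The function $\mathcal M$
is analytic in $\Lambda$ with real coefficients, and it is even by
transposition. At $\Lambda=\delta=\ep=0$ it equals $m/\sigma_0$. Hence
(\ref{LS}) has a unique small root $\Lambda^2(\delta,\ep)$. This root is real
and smooth, with $\partial_\delta\Lambda^2=-c_0^2+O(\ep+\delta)$. The
translation mode $(U^\ep)'$ has $\lambda=k=0$, so $\Lambda^2(0,\ep)=\ep^2$. This
gives (\ref{disp}), and also $\Lambda^2<\ep^2$ for $k\neq0$, which is the
asserted stability.

The lower bound in (\ref{bounds}) follows from $H_I\ge1/a$. For the upper bound,
note that $g=p+q$ satisfies $g''=g\,[g^2+(\beta-3)pq]-2$. If $g>a+b$ at some
point, then $(a-p)(a-q)\ge0$ gives $pq>ab$, and (\ref{ab}) gives $g''>0$ there.
So $g$ has no maximum above its limit $a+b$, and $pq\le(a+b)^2/4$. The
Cauchy--Schwarz inequality and $H_RU_0'=0$ now give
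\[
\frac{\sigma_0^2}{m}\le((H_I-H_R)U_0',U_0')
=\int\left(4\beta pq|p'q'|-2p^2p'^2-2q^2q'^2\right)dz
\le\tfrac12(\beta-1)(a+b)^2\sigma_0 .
\]
By (\ref{ab}) this is the upper bound in (\ref{bounds}), and (C) is proved.

The oscillatory tails to which \cite{GST} attributes localized structures also
disappear at large pump. The squared spatial decay rates of $U^\ep$ are
eigenvalues of the real matrix $W''(A_\pm^\ep)-\ep(\theta+J)$. For $\beta=7$ and
$\ep=0$ these are $12ab$, $48ab$ and $(24\pm12\sqrt2)ab$. They are positive and
distinct, so they remain real and positive for small $\ep$.

In summary, a strong pump gives polarization walls a surface tension and a mass,
and the cavity losses supply a friction. We have derived the resulting law
(\ref{law}) from the field equations with an error bound. It contains curvature
driven motion with $\gamma\propto E_0^{2/3}$, damped capillary waves, and a
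ballistic regime below a length proportional to $E_0^{1/3}$. In (A) the pump is
taken large after the curve and the time interval are fixed, and we have not
computed the required threshold or $V_*$. The proof covers smooth walls with
$|V|<V_*$. It does not reach the final collapse of a domain or the statistical
scaling that develops from random initial conditions.

\end{document}
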